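\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Minimum Energy Configurations of Many Finite Density Spheres Are Not Lattice Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graham and Sloane conjectured that, for $n\ne4$, the packings of $n$ equal disks with the least second moment are pieces of the hexagonal lattice. The corresponding statement for spheres is shown to fail for every sufficiently large $n$. No optimal cluster lies in a lattice, or in any crystal of period at most $n^{1/20}$, since moving individual layers into their other resting position gains an amount of order $n^{5/6}$. If an optimal cluster is close packed at all, its stacking violates each fixed period in a positive proportion of its layers. The lattice question is also answered in the negative for self-gravitating spheres, at every angular momentum. There every lattice loses by an amount of order $n$, and the only close packing that can be optimal is, asymptotically, the hexagonal one.
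\end{abstract}

\section{Introduction}

A collection of attracting point masses has no state of least energy. Scheeres \cite{S12,S16} showed that giving the bodies a finite density changes this. The distance constraints bound the energy from below, and the candidates for a minimum include configurations in which bodies rest on one another. In \cite{S16} the resting configurations of three spheres are compared through the amended potential, by asking which contacts can be released. For many bodies, the first question about the minimum is whether it is a piece of a crystal.

The same question has a longer history for the second moment about the centroid. Graham and Sloane \cite{GS} conjectured that in the plane every minimizer with $n\neq4$ is a subset of the hexagonal lattice. Chow \cite{Chow} gave an algorithm for the best such subsets, and the unrestricted problem was recently solved for six disks \cite{AV}. The spatial problem was taken up by Sloane, Hardin, Duff and Conway \cite{SHDC}, who gave putative optima for $n\le32$. Many of these small clusters are not lattice packings, but that says nothing about large $n$. There, by Hales's theorem \cite{Hales}, a ball cut from the face-centered cubic lattice is optimal to leading order. To our knowledge it has not been decided, for either energy, whether large optimal clusters are lattice packings.

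This paper decides the question for both energies. The method resembles the comparison of \cite{S16}, with whole layers in place of single contacts. A close packed layer can be released from its neighbors and seated again in a second resting position, with no loss of density. For the second moment this changes the energy only through the rim of the layer. These small changes cancel in every crystal, but they add up when the layers are placed one at a time. For gravity the move also has a bulk effect, and the main task is to show that no choice of surface can offset it.

The closest earlier results concern other functionals. Sch\"urmann \cite{Sch} proved that large extremal packings fail to be lattice packings for several problems that depend on the convex hull. Cicalese, Kreutz and Leonardi \cite{CKL} compared the cubic and hexagonal close packings for sticky spheres, where the cubic one wins. Several tools used below are classical: Poisson summation for lattice points in a ball, Ewald's splitting of the Newtonian potential, and the comparison of infinite stackings by planar Fourier series (see \cite{BP}). The difference between the cubic and hexagonal Madelung constants is also well known. What is added is control of finite clusters, of arbitrary shape, to the order at which the stacking is decided.

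The theorems are stated first. The problem is then defined, the supporting lemmas are given, and the proofs are carried out. One longer computation is placed in the Appendix.

\section{Main Result}

The spheres have unit diameter and unit mass. For a packing $P$ of $n$ spheres, $M(P)$ is the second moment and $\U(P)$ is the gravitational potential energy. Their infima are $M_{\min}(n)$ and $\U_{\min}(n)$. The length $R$ is defined by $\frac{4\pi}{3}\sqrt2\,R^3=n$. A layer of a close packing is called a $p$-fault if it is not directly below the layer $p$ steps above it.

\begin{theorem}\label{thm:1}
There are constants $c,C>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item $M_{\min}(n)\le\frac35nR^2-c\,n^{5/6}$.
\item If $P$ lies in a crystal of period at most $\ell$, where $1\le\ell\le n$, then
\[
M(P)\ge\tfrac35nR^2-C\ell^3n^{2/3}\log n .
\]
No minimizer of $M$ lies in a lattice packing, or in a crystal of period at most $n^{1/20}$.
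\item If $P$ lies in a close packing, then $M(P)\ge\frac35nR^2-Cn^{5/6}$.
\end{enumerate}
Moreover, for each integer $p\ge1$ there is $c_p>0$ with the following property. If $n$ is large enough in terms of $p$ and a minimizer of $M$ lies in a close packing, then at least $c_pn^{1/3}$ of the layers within distance $R$ of its centroid are $p$-faults.
\end{theorem}

The cluster has only $O(n^{1/3})$ layers. The last statement therefore excludes every periodic stacking, even if a vanishing proportion of twin planes or other faults is allowed.

\begin{theorem}\label{thm:2}
There are constants $\gamma,\gamma'>0$ such that, uniformly in $P$ as $n\to\infty$:
\begin{enumerate}
\item If $P$ lies in a lattice packing, then $\U(P)\ge\U_{\min}(n)+\gamma n-o(n)$.
\item If $P$ lies in a close packing, and $n_f$ of its spheres belong to $2$-faults, then $\U(P)\ge\U_{\min}(n)+\gamma'n_f-o(n)$.
\end{enumerate}
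\end{theorem}

The constants are explicit, with $\gamma\approx6.4\times10^{-5}$. The close packing with no $2$-faults is the hexagonal one. Thus gravity favors a single stacking, while the second moment rejects every periodic stacking.

\begin{corollary}\label{cor}
Fix any angular momenta $H_n$, and let $P_n$ be within $o(n)$ of the infimum of the amended potential. For large $n$, $P_n$ does not lie in a lattice packing, even after $o(n^{1/3})$ spheres are discarded. If the remaining spheres lie in a close packing, then only $o(n)$ of them belong to $2$-faults.
\end{corollary}

\section{Problem Statement}

\subsection{The Two Energies}

A packing is a set of points of $\R^3$ whose mutual distances are at least $1$. For a packing $P=\{x_1,\dots,x_n\}$ with centroid $\bar x$,
\[
M(P)=\sum_i|x_i-\bar x|^2,\qquad \U(P)=-\sum_{i<j}\frac1{|x_i-x_j|}.
\]

\begin{definition}{\bf Amended Potential}
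Following \cite{S16}, the amended potential at angular momentum $H$ is $\mathcal E=H^2/(2I_H)+\U$. Here $I_H$ is the moment of inertia of the spheres about the spin axis through $\bar x$.
\end{definition}

\subsection{Crystals and Close Packings}

\begin{definition}{\bf Crystal}
A crystal of period at most $\ell$ is a packing that is invariant under three independent translations of length at most $\ell$. A lattice packing is a packing that is a translate of a lattice.
\end{definition}

A layered set has the form
\begin{equation}\label{eq:layered}
X=\bigcup_{j\in\Z}(T'+s_j)\times\{z_j\},\qquad z_j=z_0+jh',
\end{equation}
where $T'$ is a planar lattice and $s_j\in\R^2$. Let $T$ be the hexagonal lattice with minimal distance $1$ and density $\rho_2=2/\sqrt3$. Let $b$ be the center of one of its triangles, so that $3b\in T$, and let $h=\sqrt{2/3}$.

\begin{definition}{\bf Close Packing}
A close packing is congruent to a set (\ref{eq:layered}) with $T'=T$, $h'=h$ and $s_{j+1}-s_j\equiv\pm b\pmod T$ for all $j$. Layer $j$ is a $p$-fault if $s_{j+p}\not\equiv s_j\pmod T$.
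\end{definition}

Every close packing has density $\rho_2/h=\sqrt2$. The face-centered cubic lattice (fcc) is the one with no $3$-faults, and the hexagonal close packing (hcp) is the one with no $2$-faults.

\subsection{Normalization}

The Fourier transform is $\hat F(k)=\int F(x)e^{-ik\cdot x}dx$, and dual lattices are defined by $k\cdot x\in2\pi\Z$. The dual lattice $T^*$ has six shortest vectors. They have length $\kappa=4\pi/\sqrt3$ and satisfy $\cos(k\cdot b)=-\frac12$.

The ball of radius $t$ about the origin is $B_t$, and $u_+=\max(u,0)$. The notation $A\lesssim A'$ means $A=O(A')$. Note that $R$ has order $n^{1/3}$. Put
\[
f(x)=(R^2-|x|^2)_+,\qquad\text{so that}\qquad\sqrt2\int f=\tfrac25nR^2 .
\]
If an $n$-point set $P\subset X$ has its centroid at the origin, then
\begin{equation}\label{eq:dual}
M(P)=nR^2-\sum_{x\in P}(R^2-|x|^2)\ \ge\ nR^2-\sum_{x\in X}f(x).
\end{equation}

\section{Background and Supporting Results}

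The following published results are used.
\begin{enumerate}
\item[(A)] Every packing has density at most $\sqrt2$ \cite{Hales}. Among lattice packings only fcc attains this value (Gauss; see \cite{CS}).
\item[(B)] For a nonnegative, radial, nonincreasing kernel $K$, the integral $\iint_{A\times A}K(x-y)\,dx\,dy$ is maximized among sets $A$ of given volume by a ball (Riesz; see \cite{LL}).
\item[(C)] Let $0\le\theta\le1$ and $\int\theta=|B_1|$. Then $\iint\theta(x)\theta(y)|x-y|^{-1}dx\,dy$ is at most its value for $\one_{B_1}$. The deficit is at least a positive constant times $\inf_a\|\theta-\one_{B_1+a}\|_{L^1}^2$ \cite{FL}.
\end{enumerate}
Hales's theorem is needed only for crystals that are not lattices.

The first lemma, an argument of Rogers \cite{Rog}, reduces all lattices to a compact family.

\begin{lemma}\label{lem:lattice}
Every lattice packing lies in one with covering radius at most $2$. Such lattices have period at most $4$, form a compact family, and have no nonzero dual vector shorter than $\pi/2$.
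\end{lemma}

\begin{proof}
Let $\Lambda$ have covering radius $\varrho>2$. Every point is within $\varrho/2$ of $\frac12\Lambda$, so some $x\in\frac12\Lambda$ has distance at least $\varrho/2>1$ from $\Lambda$. Then $\Lambda\cup(\Lambda+x)$ is a lattice packing of twice the density. This step can be repeated only finitely often.

If $\varrho\le2$, the vectors that define the Voronoi cell have length at most $4$ and generate $\Lambda$. The three assertions follow.
\end{proof}

The next lemma shows that a crystal sums $f$ almost exactly.

\begin{lemma}\label{lem:crystal}
If $X$ is a crystal of density $\rho_X$ and period at most $\ell$, where $1\le\ell\le n$, then
\[
\sum_{x\in X}f(x)=\rho_X\int f+O(\ell^3R^2\log R).
\]
\end{lemma}

\begin{proof}
In terms of the spherical Bessel function $j_2$,
\[
\hat f(k)=8\pi R^3j_2(R|k|)/|k|^2=O(R^2|k|^{-3}).
\]
Let $f_\eta$ be a smooth mollification of $f$ at scale $\eta=R^{-2}$. Then $|f-f_\eta|\lesssim1/R$, and $f-f_\eta$ is supported on a ball containing $O(R^3)$ points of $X$. Replacing $f$ by $f_\eta$ therefore costs $O(R^2)$.

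Let $\Gamma$ be generated by the three periods. Poisson summation gives
\[
\sum_Xf_\eta=\sum_{k\in\Gamma^*}c_k\hat f_\eta(k),\qquad c_0=\rho_X,\quad|c_k|\le\rho_X .
\]
Nonzero vectors of $\Gamma^*$ have length at least $2\pi/\ell$, so $O(\ell^3t^3)$ of them have length between $t$ and $2t$. Each dyadic shell thus contributes $O(\ell^3R^2)$. The mollifier cuts off the sum after $O(\log(\ell/\eta))=O(\log R)$ shells.
\end{proof}

For a close packing the sum is taken layer by layer. For $|z_j|<R$, let $r_j=\sqrt{R^2-z_j^2}$ be the radius of layer $j$ inside $B_R$. Sums over $j$ run over these layers.

\begin{lemma}\label{lem:layers}
There is a constant $\beta>0$ such that, uniformly over all close packings $X$,
\begin{multline}\label{eq:layers}
\sum_{x\in X}f(x)=\tfrac25nR^2+O(R^2)\\
+\beta\sum_{k\in T^*\setminus0}|k|^{-5/2}\sum_jr_j^{3/2}\cos\left(|k|r_j-\tfrac{5\pi}4\right)\cos(k\cdot s_j).
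\end{multline}
Also, for $t\ge1$,
\begin{equation}\label{eq:count}
\#(X\cap B_t)=\tfrac{4\pi}3\sqrt2\,t^3+O(t^{5/3}).
\end{equation}
\end{lemma}

\begin{proof}
The planar transform of $(r^2-|y|^2)_+$ equals $\pi r^4/2$ at $k=0$. For $k\ne0$ it equals
\[
\frac{4\pi r^2J_2(r|k|)}{|k|^2}=4\sqrt{2\pi}\,\frac{r^{3/2}}{|k|^{5/2}}\cos\left(|k|r-\tfrac{5\pi}4\right)+O\!\left(\frac{r^{1/2}}{|k|^{7/2}}\right).
\]
This is summable over $T^*$, so Poisson summation applies in each layer. The terms with $k\ne0$ give the double sum, with $\beta=4\sqrt{2\pi}\rho_2$ and an error $O(R^{3/2})$.

The terms with $k=0$ give $\frac\pi2\rho_2\sum_j(R^2-z_j^2)^2$. The third derivative of $(R^2-z^2)_+^2$ is a measure of mass $O(R^2)$. By Poisson summation in $z$, this sum is $\sqrt2\int f+O(R^2)$.

For (\ref{eq:count}), use the classical estimate that a disk of radius $r$ contains $\rho_2\pi r^2+O((1+r)^{2/3})$ points of $T+s$. It is uniform in $s$. Indeed, mollifying the disk at scale $\eta$ gives the error $O(\eta r+\sqrt{r/\eta})$, and one takes $\eta=r^{-1/3}$. Summing over the layers gives (\ref{eq:count}).
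\end{proof}

The oscillating terms of (\ref{eq:layers}) cancel whenever the stacking is nearly periodic.

\begin{lemma}\label{lem:osc}
Fix a real $\lambda\ne0$ and an integer $p\ge1$. Suppose that $|\alpha_j|\le1$, and that $\alpha_{j+p}=\alpha_j$ for all but $o(R)$ of the layers. Then
\[
\sum_jr_j^{3/2}\alpha_je^{i\lambda r_j}=o(R^{5/2}).
\]
\end{lemma}

\begin{proof}
Write $u_j=z_j/R$, $e_j=\alpha_je^{i\lambda r_j}$ and $\vartheta(u)=-\lambda ph\,u/\sqrt{1-u^2}$. Let $\chi$ be a $C^1$ function with compact support in $(-1,1)$. On its support, apart from $o(R)$ indices,
\[
e_{j+p}=e^{i\vartheta(u_j)}e_j+O(1/R).
\]
Shifting the index shows that $\sum_j\chi(u_j)(e_j-e_{j+p})=O(1)$. Hence
\[
\sum_j\chi(u_j)\bigl(1-e^{i\vartheta(u_j)}\bigr)e_j=o(R).
\]
The zeros of $1-e^{i\vartheta}$ in $(-1,1)$ are isolated. We may therefore choose $\chi$ so that $\chi(1-e^{i\vartheta})$ is bounded by $1$ and equals $(1-u^2)^{3/4}$ outside finitely many intervals of arbitrarily small total length. These intervals contain an arbitrarily small proportion of the $u_j$. Since $r_j^{3/2}=R^{3/2}(1-u_j^2)^{3/4}$, the lemma follows.
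\end{proof}

The remaining lemmas concern gravity. Fix a radial Schwartz function $g\ge0$ with $\int g=1$ and with $\hat g$ supported in $|k|<1$. A suitable multiple of the square of a band-limited radial function will do. Define
\[
K=g*g*|x|^{-1},\qquad w=|x|^{-1}-K .
\]
By Newton's theorem, $w$ is nonnegative and decays rapidly at infinity. The kernel $K$ is smooth, radial, nonincreasing and positive definite, and $|\nabla^mK|\lesssim(1+|x|)^{-1-m}$.

For a point $x$ of a packing $X$, put $w(X,x)=\sum_{y\in X\setminus\{x\}}w(y-x)$. In fcc and in hcp this does not depend on $x$, and the two values are denoted $w_{\rm fcc}$ and $w_{\rm hcp}$. Finally, put
\[
a_m=\rho_2\sum_{k\in T^*\setminus0}\frac{2\pi}{|k|}e^{-|k|mh}\bigl(1-\cos(k\cdot b)\bigr),\qquad m\ge1 .
\]
These numbers are positive and strictly decreasing. Define
\[
\gamma=\sum_{i\ge1}(a_{2i}-a_{3i})>0,\qquad\gamma'=\tfrac12(a_2-a_3)>0 .
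\]

\begin{lemma}\label{lem:stack}
We have $w_{\rm hcp}-w_{\rm fcc}=2\gamma$. In every close packing, $w(X,x)\le w_{\rm hcp}$. If $x$ belongs to a $2$-fault, then $w(X,x)\le w_{\rm hcp}-2\gamma'$.
\end{lemma}

\begin{proof}
The transform of $w$ is $4\pi(1-\hat g^2)/|k|^2$. So for $z\neq0$, the planar transform of $w(\cdot,z)$ at a frequency $k$ with $|k|\ge1$ is $2\pi e^{-|k||z|}/|k|$.

Apply Poisson summation to the layer $m$ steps above or below $x$. Its contribution to $w(X,x)$ is the same for the relative shifts $b$ and $-b$, and it is larger by exactly $a_m$ when the relative shift is $0$. Call a layer with relative shift $0$ aligned.

On either side of $x$, the $i$th aligned layer is $2i$ steps away in hcp and $3i$ steps away in fcc. In any close packing it is at least $2i$ steps away, if it exists. For a $2$-fault, the first aligned layer above is at least $3$ steps away. All three assertions follow.
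\end{proof}

Let $\nu$ be the measure with density $\sqrt2\,\one_{B_R}$, which has mass $n$. Let $\Phi$ be the Newtonian potential of $\sqrt2\,\one_{B_1}$, and let $\Phi_1$ be its value on the unit sphere. The last lemma says that a nearly spherical surface gains nothing, at order $n$, from the discreteness of the packing. It is proved in the Appendix.

\begin{lemma}\label{lem:surface}
Let $X_n$ be layered sets, of densities $\rho_n$, whose planar lattices and spacings converge to $T$ and $h$. Let $\sigma_n$ be either $\nu$ or the counting measure of an $n$-point packing, and suppose that
\begin{equation}\label{eq:round}
(g*\sigma_n)(R\,\cdot)\to\sqrt2\,\one_{B_1}\quad\text{in }L^1 .
\end{equation}
Put $\phi_n=K*\sigma_n$. Then $R^{-2}\phi_n(R\,\cdot)\to\Phi$ uniformly, together with first derivatives. If $t_n/R^2\to\Phi_1$, then
\[
\sum_{x\in X_n}(\phi_n(x)-t_n)_+=\rho_n\int(\phi_n-t_n)_++o(n).
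\]
\end{lemma}

\section{Energy and Stacking of the Resting Configurations}

For each energy, a competitor is constructed and then compared with all subsets of the packings named in the theorem.

\subsection{The Second Moment}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The proof has four steps.

\paragraph{Restacking:}
Start from the hcp packing $X^0$ with $z_j=jh$, $s_j=b$ for even $j$, and $s_j=-b$ for odd $j$. Apply Lemma \ref{lem:osc} with $p=2$ to each inner sum in (\ref{eq:layers}). Each of these sums is $O(R^{5/2})$ uniformly in $k$, and $\sum|k|^{-5/2}$ converges. Dominated convergence gives
\begin{equation}\label{eq:hcp}
\sum_{X^0}f=\tfrac25nR^2+o(R^{5/2}).
\end{equation}

Both neighbors of an even layer have shift $-b$. That layer can therefore rest at either of the shifts $b$ and $0$, independently of the other even layers. Define
\[
\delta(r)=\sum_{k\in T^*\setminus0}|k|^{-5/2}\bigl(1-\cos(k\cdot b)\bigr)\cos\left(|k|r-\tfrac{5\pi}4\right).
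\]
Move an even layer to the shift $0$ exactly when $\delta(r_j)>0$, and call the resulting close packing $X$. By (\ref{eq:layers}),
\[
\sum_Xf-\sum_{X^0}f=\beta\sum_{j\ \rm even}r_j^{3/2}\,\delta(r_j)_++O(R^2).
\]
To bound this from below, use the inequality
\[
2\,\delta(r)_+\ge\delta(r)\left(1+\cos\left(\kappa r-\tfrac{5\pi}4\right)\right).
\]
The right side is an absolutely convergent sum of exponentials with frequencies $\pm|k|$ and $\pm|k|\pm\kappa$. The frequency zero arises only from the six vectors with $|k|=\kappa$, and its coefficient is $6\cdot\frac32\cdot\frac12\kappa^{-5/2}$. Every other frequency contributes $o(R^{5/2})$, by Lemma \ref{lem:osc} with $p=2$ and $\alpha_j$ the indicator of the even integers. Dominated convergence now gives
\[
\sum_{j\ \rm even}r_j^{3/2}\delta(r_j)_+\ge\tfrac94\kappa^{-5/2}\sum_{j\ \rm even}r_j^{3/2}-o(R^{5/2}).
\]
The sum on the right has order $R^{5/2}$. Together with (\ref{eq:hcp}), this yields a constant $c_0>0$ such that, for large $n$,
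\begin{equation}\label{eq:gain}
\sum_Xf\ge\tfrac25nR^2+c_0R^{5/2}.
\end{equation}

\paragraph{Existence:}
Let $P$ consist of $n$ points of $X$ nearest to the origin. By (\ref{eq:count}), the farthest of them is at distance $R+O(R^{-1/3})$, and $P$ differs from $X\cap B_R$ in $O(R^{5/3})$ points. Each of those points satisfies $\bigl||x|^2-R^2\bigr|\lesssim R^{2/3}$. Hence
\[
M(P)\le\sum_{x\in P}|x|^2=nR^2-\sum_Xf+O(R^{7/3}).
\]
Since $7/3<5/2$, the first assertion follows from (\ref{eq:gain}).

\paragraph{Crystals:}
Let $P$ lie in a crystal of period at most $\ell$, and place its centroid at the origin. The crystal has density at most $\sqrt2$ by (A). Then (\ref{eq:dual}) and Lemma \ref{lem:crystal} give the inequality of the second assertion.

For $\ell\le n^{1/20}$ we have $\ell^3n^{2/3}\log n\le n^{49/60}\log n=o(n^{5/6})$, so $P$ is not a minimizer when $n$ is large. By Lemma \ref{lem:lattice}, this includes every lattice packing.

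\paragraph{Close packings:}
The double sum in (\ref{eq:layers}) is always $O(R^{5/2})$, so (\ref{eq:dual}) gives the third assertion.

Suppose that the final statement fails for some $p$. Then, along a sequence $n\to\infty$, there are minimizers $P$, centered at the origin, lying in close packings that have $o(R)$ $p$-faults with $|z_j|<R$. Lemma \ref{lem:osc} applies to $\alpha_j=\cos(k\cdot s_j)$ for each $k\in T^*\setminus0$. By dominated convergence, the double sum in (\ref{eq:layers}) is $o(R^{5/2})$. Then (\ref{eq:dual}) gives $M(P)\ge\frac35nR^2-o(n^{5/6})$, which contradicts the first assertion.
\end{proof}

\subsection{The Gravitational Energy}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $V(P)=-2\U(P)$, which is to be maximized, and let
\[
D(\sigma,\sigma')=\iint K(x-y)\,d\sigma(x)\,d\sigma'(y).
\]
If $\mu$ is the counting measure of $P$, then
\begin{equation}\label{eq:split}
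V(P)=D(\mu,\mu)-nK(0)+\sum_{x\ne y\in P}w(x-y).
\end{equation}
Since $K$ is positive definite,
\begin{equation}\label{eq:pd}
2D(\sigma,\sigma')\le D(\sigma,\sigma)+D(\sigma',\sigma').
\end{equation}
Set $V_0=D(\nu,\nu)-nK(0)$. Because $w$ is integrable, $V_0=\frac65n^2/R+O(n)$.

\paragraph{Existence:}
Let $P$ consist of $n$ points of an hcp packing $X$ nearest to the origin. The function $\phi=K*\nu$ is radial and nonincreasing. Let $t$ be its value at the farthest point of $P$. By (\ref{eq:count}) and the first part of Lemma \ref{lem:surface}, $t/R^2\to\Phi_1$. The second part of that lemma gives
\begin{align*}
D(\mu,\nu)&=tn+\sum_X(\phi-t)_+=tn+\sqrt2\int(\phi-t)_++o(n)\\
&\ge\int\phi\,d\nu-o(n)=D(\nu,\nu)-o(n).
\end{align*}
By (\ref{eq:pd}), $D(\mu,\mu)\ge D(\nu,\nu)-o(n)$.

All but $o(n)$ points of $P$ are at distance at least $\sqrt R$ from $X\setminus P$. The last term of (\ref{eq:split}) is therefore $nw_{\rm hcp}-o(n)$, and
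\begin{equation}\label{eq:lower}
-2\,\U_{\min}(n)\ge V_0+nw_{\rm hcp}-o(n).
\end{equation}

\paragraph{Shape:}
Now let $P_n\subset X_n$, where $X_n$ is a close packing or a lattice packing. In the lattice case we may assume that the covering radius is at most $2$, by Lemma \ref{lem:lattice}. We shall prove that
\begin{equation}\label{eq:upper}
V(P_n)\le V_0+o(n)+
\begin{cases}
nw_{\rm fcc}&\text{for lattices},\\
nw_{\rm hcp}-2\gamma'n_f&\text{for close packings}.
\end{cases}
\end{equation}
It suffices to prove this along a subsequence of any given sequence. Both expressions after the brace are nonnegative, by Lemma \ref{lem:stack} and $w\ge0$. So we may also assume that $V(P_n)\ge V_0$.

Let $\rho_n\le\sqrt2$ be the density of $X_n$, and let $\mu$ be the counting measure of $P_n$. All nonzero frequencies in the Poisson formula for $X_n$ have length greater than $1$. For lattices this is Lemma \ref{lem:lattice}, and for close packings it follows from $\kappa>1$ and $2\pi/h>1$. Hence $\sum_{y\in X_n}g(x-y)=\rho_n$ for every $x$, and so
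\[
0\le g*\mu\le\rho_n,\qquad\int g*\mu=n .
\]
The number $D(\mu,\mu)$ is the Newtonian double integral of $g*\mu$. By (C) and scaling,
\[
\frac{6n^2}{5R}-O(n)\le D(\mu,\mu)\le\frac{6n^2}{5R}\left(\frac{\rho_n}{\sqrt2}\right)^{1/3},
\]
where the lower bound comes from (\ref{eq:split}) and $V(P_n)\ge V_0$. It follows that $\rho_n\to\sqrt2$. The deficit estimate in (C) then shows that $\mu$ satisfies (\ref{eq:round}), after a translation.

In the lattice case, compactness and (A) show that a subsequence of the lattices converges to fcc. In both cases, after a rotation, the sets $X_n$ are layered as Lemma \ref{lem:surface} requires.

\paragraph{Surface:}
Put $\phi=K*\mu$. This function is real analytic and nonconstant, so its level sets have measure zero. Choose $t$ so that the measure $\nu'$ with density $\rho_n\one_{\{\phi>t\}}$ has mass $n$. The uniform convergence in Lemma \ref{lem:surface} gives $t/R^2\to\Phi_1$. Thus
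\begin{align*}
D(\mu,\mu)=\sum_{P_n}\phi&\le tn+\sum_{X_n}(\phi-t)_+\\
&=tn+\rho_n\int(\phi-t)_++o(n)=D(\mu,\nu')+o(n).
\end{align*}
By (\ref{eq:pd}), $D(\mu,\mu)\le D(\nu',\nu')+o(n)$.

By (B), replacing $\{\phi>t\}$ by a ball of the same volume does not decrease $D(\nu',\nu')$. Contracting that ball to density $\sqrt2$ at fixed mass does not decrease it either, since $K$ is nonincreasing. Therefore
\[
D(\mu,\mu)\le D(\nu,\nu)+o(n).
\]

\paragraph{Stacking:}
Since $w\ge0$, the last term of (\ref{eq:split}) is at most $\sum_{x\in P_n}w(X_n,x)$. For lattices converging to fcc, this sum is $nw_{\rm fcc}+o(n)$. For close packings it is at most $nw_{\rm hcp}-2\gamma'n_f$, by Lemma \ref{lem:stack}. This proves (\ref{eq:upper}).

Subtract (\ref{eq:upper}) from (\ref{eq:lower}), use $w_{\rm hcp}-w_{\rm fcc}=2\gamma$, and divide by $2$. Both assertions of the theorem follow.
\end{proof}

\subsection{Arbitrary Angular Momentum}

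\begin{proof}[Proof of Corollary \ref{cor}]
The potential exerted on one sphere of an $n$-point packing by all the others is $O(n^{2/3})$. So removing a sphere changes $\U$ by $O(n^{2/3})$.

Take a nearly optimal cluster of $n-1$ spheres and place the last sphere arbitrarily far from the spin axis. Then $I_H$ is arbitrarily large, and for every $H$,
\[
\inf\mathcal E\le\U_{\min}(n-1)\le\U_{\min}(n)+O(n^{2/3}).
\]
Since $\U\le\mathcal E$, it follows that $\U(P_n)\le\U_{\min}(n)+o(n)$.

Discarding $o(n^{1/3})$ spheres raises $\U$ by $o(n)$, and $\U_{\min}$ is nonincreasing in $n$. The remaining $n'$ spheres thus have energy at most $\U_{\min}(n')+o(n)$. Theorem \ref{thm:2} now applies to them.
\end{proof}

\section{Summary}

The two energies reject lattices for different reasons. For the second moment, all close packings have the same bulk value. The rim of each layer contributes a term of size $R^{3/2}$, whose sign depends on where the layer rests. In a periodic stacking these terms cancel. When the resting positions are chosen separately they add up to order $R^{5/2}$, that is, $n^{5/6}$, and this is the exact order of the best gain among close packings. For gravity, the interaction between second neighbor layers favors the hexagonal stacking by an amount of order $n$. The surface cannot compensate for this, by Lemma \ref{lem:surface}.

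Some questions are not settled here. It is not proved that the minimizers are close packed, since a rearranged surface might do better than every close packing. The statements that exclude lattices and crystals do not depend on this point. No explicit value is given for the size beyond which the theorems apply. The planar conjecture of Graham and Sloane also remains open. A row of disks has only one resting position on the row below it, so the move used here has no planar counterpart.

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:surface}}

The index $n$ is dropped from $X_n$, $\sigma_n$, $\phi_n$ and $t_n$.

\paragraph{The potential:}
The functions $(g*g*\sigma)(R\,\cdot)$ are uniformly bounded and converge in $L^1$ to $\sqrt2\,\one_{B_1}$. Each of the kernels $|x|^{-1}$ and $|x|^{-2}$ is the sum of an integrable function and a bounded function. This gives the stated convergence to $\Phi$.

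The decay of the derivatives of $K$ gives
\[
|\nabla\phi|\lesssim R,\qquad|\nabla^2\phi|\lesssim\log R,\qquad|\nabla^3\phi|\lesssim1 .
\]
For $m=4,5$ write $\nabla^m\phi=\nabla^m(g*|x|^{-1})*(g*\sigma)$. The first factor is integrable and has integral zero. With (\ref{eq:round}), this implies $\|\nabla^m\phi\|_{L^1}=o(R^3)$.

Let $\omega$ denote either Lebesgue measure or the sum of the area measures of the planes $z=z_j$. In both cases $\int|G|\,d\omega\lesssim\int(|G|+|\partial_zG|)\,dx$, so
\begin{equation}\label{eq:four}
\int|\nabla^4\phi|\,d\omega=o(R^3).
\end{equation}

For a fixed $L>0$, the set $\{|\phi-t|\le LR\}$ lies where $|x|=(1+o(1))R$. In that region the radial derivative of $\phi$ is at most a negative constant times $R$, and its tangential derivatives are $o(R)$. So each ray from the origin meets the set in an interval of length $O(L)$.

\paragraph{Smoothing:}
Fix $0<\eta<1$ and a smooth function $\psi$ with $\psi(u)=u_+$ for $|u|\ge1$. Put
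\[
F=\eta R\,\psi\!\left(\frac{\phi-t}{\eta R}\right),\qquad S=\{|\phi-t|\le\eta R\}.
\]
The function $F$ is supported in $B_{2R}$. The shell $S$ has volume $O(\eta R^2)$, so $\int|F-(\phi-t)_+|\lesssim\eta^2R^3$.

The unit neighborhood of $S$ lies in $\{|\phi-t|\le LR\}$ for a constant $L$. Hence $\omega(S)\lesssim R^2$. For the same reason, the part of $S$ within distance $\epsilon R$ of a plane through the origin has $\omega$-measure $O(\epsilon R^2)$, for fixed $\epsilon$ and large $R$.

We can choose $\psi\ge u_+$ or $\psi\le u_+$, and $\eta$ is arbitrary. It therefore suffices to prove, for fixed $\eta$ and $\psi$, that
\begin{equation}\label{eq:goal}
\sum_XF=\rho_n\int F+o(R^3).
\end{equation}
From here on, constants may depend on $\eta$ and $\psi$.

\paragraph{Summation:}
Apply Poisson summation in each layer, and then in $z$ to the term of zero planar frequency. This expresses $\sum_XF-\rho_n\int F$ as a sum, with bounded coefficients, of integrals
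\[
Q(k)=\int F(x)\,e^{-ik\cdot x}\,\zeta(x)\,d\omega(x)
\]
of two kinds. In the first, $k$ is a nonzero horizontal vector of the dual planar lattice, $\omega$ is the measure on the planes, and $\zeta=e^{ik\cdot s_j}$ on plane $j$. In the second, $k$ is a nonzero vertical vector of length a multiple of $2\pi/h'$, $\omega$ is Lebesgue measure, and $\zeta=1$.

Let $\partial$ be the derivative in the direction of $k$. In both cases four integrations by parts replace $F$ by $|k|^{-4}\partial^4F$. By the chain rule,
\[
\partial^4F=\psi'\,\partial^4\phi+A+O(\log R)\,\one_S,\qquad A=(\eta R)^{-3}\psi^{(4)}\,(\partial\phi)^4 .
\]
The function $A$ is supported in $S$, and $|A|\lesssim R$. By (\ref{eq:four}), the other two terms have integrals $o(R^3)$ in absolute value. Thus $|Q(k)|\lesssim R^3|k|^{-4}$, which is summable over both families of frequencies.

The frequencies converge as $n\to\infty$. By dominated convergence, it remains to show for each one that
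\begin{equation}\label{eq:last}
\int A\,e^{-ik\cdot x}\zeta\,d\omega=o(R^3).
\end{equation}

\paragraph{Cancellation:}
Choose a unit vector $a$ perpendicular to $k$, taking $a$ vertical when $k$ is horizontal. The rotation field $Y=a\times x/R$ preserves both $\omega$ and $\zeta$. It is tangent to the spheres about the origin, so $Y\cdot\nabla\phi=o(R)$ on $S$. Differentiating $A$ gives
\[
Y\cdot\nabla A=o(R)+O(\log R)=o(R).
\]

The linear function $k\cdot Y$ vanishes on a plane through the origin. Let $\chi$ be a smooth function of $k\cdot Y$ with values in $[0,1]$, equal to $0$ where $|k\cdot Y|\le\epsilon$ and to $1$ where $|k\cdot Y|\ge2\epsilon$. The factor $1-\chi$ contributes $O(\epsilon R^3)$ to (\ref{eq:last}). For the rest, integration by parts along $Y$ gives
\[
\int\chi A\,e^{-ik\cdot x}\zeta\,d\omega=\int Y\cdot\nabla\!\left(\frac{\chi A}{i\,k\cdot Y}\right)e^{-ik\cdot x}\zeta\,d\omega .
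\]
For fixed $\epsilon$, the derivative of $\chi/(k\cdot Y)$ along $Y$ is $O(1/R)$. The integrand on the right is therefore $o(R)$ and is supported in $S$, so the integral is $o(R^3)$. Letting $\epsilon\to0$ proves (\ref{eq:last}), hence (\ref{eq:goal}) and the lemma. \qed

\end{document}
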